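# A short proof of the stationary causal lift theorem for fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu recently proved that fractional Brownian motion with $H\le 1/4$ has a causal, stationary, self-similar geometric rough path lift. At $H=1/N$ this lift is the limit of models with a remote cutoff $R$ and a lag $\ell$. We give a short proof of the whole theorem. One application of Itô's formula in reversed time writes every model, including the limit, as an explicit stochastic integral. Convergence then reduces to two estimates of powers. The proof does not distinguish reciprocal from nonreciprocal indices, and it gives the optimal range of exponents in $\ell$, up to the endpoint.

## 1. Statement and previous work

Let $B$ be a two-sided $d$-dimensional fractional Brownian motion with Hurst index $H$, where $d\ge2$. Its polygonal approximations converge to a rough path for $H>1/4$, but not for $H\le1/4$ [2]. Lifts nevertheless exist for every $H$, by Lyons–Victoir [8], Unterberger [13] and Nualart–Tindel [10]. The last of these is adapted and is defined on $[0,T]$. For $H\le1/4$, no lift can depend only on the increments inside $[s,t]$. This is due to Chevyrev–Ferrucci [1] for square-integrable lifts and to Han [5] in general.

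Xu [14, Theorem 1.2] showed that a lift which uses the whole past can be stationary and self-similar, with sharp moment bounds. To my knowledge, the proof in [14] is the only one available.

### Notation

Fix $0<H<1/2$, $N=\lfloor1/H\rfloor\ge2$ and $1/(N+1)<\alpha<H$. Then

$$\tfrac12<N\alpha<NH\le1,\qquad N(H-\alpha)<H. \tag{1}$$

We work in the tensor algebra over $\mathbb R^d$, truncated at degree $N$. We write $\pi_k$ for the projection on degree $k$, and $g^w$ for the coordinate of $g$ at a word $w$. For a linear map or scalar $\Lambda$, the map $\Lambda_*$ acts as $\Lambda^{\otimes k}$ in degree $k$. Let $G$ be the free nilpotent group of step $N$. If $g\in G$ and $z$ is a Lie element of degree $N$, then

$$ge^{z}=e^zg=g+z\in G. \tag{2}$$

A $G$-valued family $(U_{s,t})_{s\le t}$ is *multiplicative* if $U_{s,r}U_{r,t}=U_{s,t}$. On a compact interval $I$ put

$$d_\alpha(U,V)=\max_{1\le k\le N}\ \sup_{s<t\text{ in }I}\frac{|\pi_k(U_{s,t}-V_{s,t})|}{(t-s)^{k\alpha}}.$$

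We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and set $y_+^a=0$ for $y\le0$. For $0<\theta<1$, scaling gives

$$\big\|(t-\cdot)_+^{\theta-1/2}-(s-\cdot)_+^{\theta-1/2}\big\|_{L^2(\mathbb R)}=C_\theta\,|t-s|^\theta,\qquad 0<C_\theta<\infty. \tag{3}$$

Put $\kappa_t(u)=C_H^{-1}(t-u)_+^{H-1/2}$. Then $B_t-B_s=\int(\kappa_t-\kappa_s)\,dW$ for a two-sided Brownian motion $W$ [9]. Let $\mathcal F_t$ be the completed $\sigma$-field generated by the increments of $B$ before time $t$.

### The models of [14]

A *weight* is a deterministic $f\in L^2_{\rm loc}(\mathbb R)$ that vanishes near $+\infty$. Let $S_u(f)\in G$ be the Stratonovich signature of the path $v\mapsto\int_u^vf\,dW$, $v\ge u$. For $\ell\ge0$ put $\kappa_r^\ell=\kappa_r\mathbf 1_{(-\infty,r-\ell)}$. For a cutoff $R$ and a lag $\ell>0$, define

$$X^R_{s,t}=S_{-R}(\kappa_s)^{-1}S_{-R}(\kappa_t),\qquad
z^{R,\ell}_r=\pi_N\Big[S_{-R}(\kappa^\ell_r)^{-1}\,\partial_x\big|_{x=r}S_{-R}\big(\kappa_x\mathbf 1_{(-\infty,r-\ell)}\big)\Big],$$

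$$Z^{R,\ell}_{s,t}=\int_s^tz_r^{R,\ell}\,dr,\qquad Y^{R,\ell}_{s,t}=X^R_{s,t}\exp(-Z^{R,\ell}_{s,t}).$$

A *profile* is a deterministic finite signed measure $\nu$ on a bounded range of positive lags. It defines

$$Y^{R,\nu}_{s,t}=X^R_{s,t}\exp\Big(-\int Z^{R,\ell}_{s,t}\,\nu(d\ell)\Big).$$

We take these derivatives and integrals in $L^p$, prove that they exist, and use versions continuous in $(s,t)$. By uniqueness of limits in probability, the models agree almost surely with those of [14]. For a profile on $(0,1]$, set

$$[\nu]_\varepsilon=\sup\Big\{\Big|\int\varphi\,d\nu\Big|:\ \varphi(0)=0,\ |\varphi(a)-\varphi(b)|\le|a-b|^\varepsilon\text{ on }[0,1]\Big\}.$$

**Theorem.**

**(i) The lift.** $B$ has a geometric $\alpha$-Hölder lift $\mathbf B$ on the whole line. The increment $\mathbf B_{s,t}$ is $\mathcal F_t$-measurable, and

$$\|\pi_k\mathbf B_{s,t}\|_p\le C_{k,p}(t-s)^{kH}\qquad(1\le k\le N,\ 1\le p<\infty).$$

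The lift is stationary, self-similar and coordinate-natural. That is, for each $a\in\mathbb R$, $c>0$ and linear map $\Lambda$, almost surely

$$\mathbf B_{s+a,t+a}(W)=\mathbf B_{s,t}(W_{a+\cdot}-W_a),\qquad
\mathbf B_{cs,ct}(W)=(c^H)_*\mathbf B_{s,t}(c^{-1/2}W_{c\,\cdot}),$$

and $\mathbf B_{s,t}(\Lambda W)=\Lambda_*\mathbf B_{s,t}(W)$. The argument shows the noise from which the lift is built.

**(ii) The calculus.** Adapted controlled jets have adapted integrals against $\mathbf B$, and the geometric chain rule holds. Rough differential equations with bounded $\mathrm{Lip}^\gamma$ vector fields, $\gamma>1/\alpha$, have pathwise unique solutions. On every compact interval there are adapted piecewise linear paths whose signatures converge to $\mathbf B$ in $d_\alpha$ almost surely. Their one-form integrals and ODE solutions converge uniformly, almost surely, to those of $\mathbf B$.

**(iii) Convergence.** Fix $I$, $1\le p<\infty$ and $0<\varepsilon<N(H-\alpha)$. There are $C$ and $R_0$ such that, for all $R\ge R_0$ and all profiles $\nu$ of mass one on $(0,1]$,

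$$\|d_\alpha(Y^{R,\nu},\mathbf B)\|_p\le C\big(R^{-H}+[\nu]_\varepsilon\big).$$

In particular, $\|d_\alpha(Y^{R,\ell},\mathbf B)\|_p\le C(R^{-H}+\ell^\varepsilon)$ for $0<\ell\le1$. Suppose also that $R_n\to\infty$, and that mass-one profiles $\nu_n$ with uniformly bounded total variation converge weakly to $\delta_0$ on $[0,1]$. Then $\|d_\alpha(Y^{R_n,\nu_n},\mathbf B)\|_p\to0$.

**(iv) Nonunit mass.** Let $H=1/N$, and let $\nu_R$ be any profiles of a fixed mass $m\ne1$ on a fixed range $(0,\ell_0]$. Then $Y^{R,\nu_R}_{0,1}$ is not tight as $R\to\infty$, even after deterministic centering.

### What is new

This contains [14, Theorem 1.2], whose limit $Y^0$ is our $\mathbf B$. That theorem assumes $H\le1/4$. It states the convergence for $H=1/N$, with the rate for a single lag and $\varepsilon<\min\{H/2,1-N\alpha\}$. Here the restriction $\varepsilon<H/2$ disappears, and Remark 2 shows that no exponent above $N(H-\alpha)$ is possible. One inequality covers both single lags and weakly converging profiles.

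The main contribution is the proof. In [14], nonreciprocal indices are treated by estimating multiple Stratonovich integrals over "valleys". Reciprocal indices then need three successive renormalized limits. These use a remote–local factorization, a group-valued ODE, localization of the noise, decay of covariances and a dyadic series in a Hölder space. We need none of these steps. Formula (12) below gives the limit directly, and Lemmas 4 and 5 estimate the two errors.

Several ingredients come from [14]. The models are Xu's and build on [10]. Time reversal is used in [14, Lemma 2.4] to bound a scalar majorant; we apply it to the full signature and obtain an exact identity. A polygonal version of (9) is used in [14] to show that $z^{R,\ell}_r$ has mean zero. The test word and the Paley–Zygmund step in Section 5, and the delayed approximation in Section 6, are also from [14].

### Standard facts

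Besides Itô calculus and Gaussian hypercontractivity [6], we use the following textbook results.

**(F1) Wong–Zakai** [3, Ch. 14]. The Stratonovich signature of a continuous martingale on a compact interval is the limit in probability of the signatures of its polygonal approximations.

**(F2) Kolmogorov** [3, App. A]. Let $U,V$ be random multiplicative families on $I$. Suppose that for all $k\le N$ and $q<\infty$,

$$\|\pi_kU_{s,t}\|_q+\|\pi_kV_{s,t}\|_q\le M_q(t-s)^{kH},\qquad \|\pi_k(U_{s,t}-V_{s,t})\|_q\le\delta M_q(t-s)^{kH}.$$

Then $U$ and $V$ have versions that are $\beta$-Hölder for every $\beta<H$, and $\|d_\alpha(U,V)\|_p\le C\delta$. Similarly, let $D$ be an additive vector-valued family with $\|D_{s,t}\|_q\le\delta M_q(t-s)^\theta$ for all $q$. For $\theta'<\theta\le1$, its $\theta'$-Hölder seminorm has $L^p$ norm at most $C\delta$. The constants depend on the processes only through $(M_q)$.

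**(F3) Sewing** [4]. If $Q$ is continuous and $Q_{s,t}-Q_{s,r}-Q_{r,t}=O((t-s)^\rho)$ with $\rho>1$, then the Riemann sums of $Q$ converge. The limit is additive and equals $Q_{s,t}+O((t-s)^\rho)$.

**(F4) Lyons' theorem** [7], [3, Ch. 10]. Let $\gamma>1/\alpha$. An equation with $\mathrm{Lip}^\gamma$ vector fields, driven by a geometric $\alpha$-Hölder rough path, has a unique solution. This solution, and the integral of a $\mathrm{Lip}^{\gamma-1}$ one-form, are continuous from $d_\alpha$ to the uniform norm. For signatures of Lipschitz paths they are the classical objects.

**(F5) Chow's theorem** [3, Ch. 7]. Every $g\in G$ is a finite product $e^{v_1}\cdots e^{v_j}$ with $v_i\in\mathbb R^d$. The infimum $\|g\|_{cc}$ of the lengths of paths with signature $g$ is subadditive, homogeneous under dilations, and comparable to $\max_{k\ge1}|\pi_kg|^{1/k}$.

## 2. Itô's formula for a ratio of signatures

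From now on $2\le p<\infty$. Unless stated otherwise, constants in $\lesssim$ depend only on $H,d,p,\varepsilon$.

Stochastic integrals with random integrands are **backward Itô integrals**. For an integrand vanishing after time $b$, this means an ordinary Itô integral against the Brownian motion $\widetilde W_\tau=W_b-W_{b-\tau}$, $\tau\ge0$. The integrand at time $u$ thus depends only on the increments of $W$ after $u$. Write $\Phi\cdot dW=\sum_i\Phi^i\,dW^i$. On any interval, the Burkholder–Davis–Gundy and Minkowski inequalities give

$$\Big\|\int\Phi\cdot dW+\int\Psi\,du\Big\|_p\lesssim\Big(\int\|\Phi(u)\|_p^2\,du\Big)^{1/2}+\int\|\Psi(u)\|_p\,du. \tag{4}$$

Let $\Sigma=\sum_ie_i\otimes e_i$. For weights $f,g$, define $J_u=(J_u^i)_{i\le d}$ and $K_u$ by

$$J^i_u(f,g)=S_u(f)^{-1}e_i\,S_u(g),\qquad K_u(f,g)=\tfrac12S_u(f)^{-1}\Sigma\,S_u(g).$$

**Lemma 1.** For all weights $f,g$ and all $a\in\mathbb R$,

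$$S_a(f)^{-1}S_a(g)=1+\int_a^\infty(g-f)(u)\,J_u(f,g)\cdot dW_u+\int_a^\infty(g-f)^2(u)\,K_u(f,g)\,du. \tag{5}$$

*Proof.* Let $f$ and $g$ vanish after $b\ge a$, and put $M_\tau=\int_0^\tau f(b-\sigma)\,d\widetilde W_\sigma$. The path defining $S_{b-\tau}(f)$, run backwards, is a translate of $-M|_{[0,\tau]}$. Reversal inverts the signature of a polygonal path. So by (F1), $P_\tau=S_{b-\tau}(f)^{-1}$ is the Stratonovich signature of $-M|_{[0,\tau]}$. That is, $dP=-P\circ dM$, and therefore $d(P^{-1})=(\circ\, dM)P^{-1}$.

Apply the same reasoning to $Q_\tau=S_{b-\tau}(g)$. In Itô form, with $f$ and $g$ evaluated at $b-\tau$,

$$dP=P\big(-f\,d\widetilde W+\tfrac12f^2\Sigma\,d\tau\big),\qquad dQ=\big(g\,d\widetilde W+\tfrac12g^2\Sigma\,d\tau\big)Q.$$

The product rule gives

$$d(PQ)=P\big[(g-f)\,d\widetilde W+(\tfrac12f^2-fg+\tfrac12g^2)\Sigma\,d\tau\big]Q.$$

Integrating over $[0,b-a]$ gives (5). ∎

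Write $|f|_u=\|f\|_{L^2(u,\infty)}$.

**Lemma 2.** Suppose that $|f|_u,|g|_u,|\tilde f|_u,|\tilde g|_u\le\lambda$, and put $\eta=|f-\tilde f|_u+|g-\tilde g|_u$. For $1\le k\le N$,

$$\|\pi_kJ_u(f,g)\|_p\lesssim\lambda^{k-1},\qquad\|\pi_kK_u(f,g)\|_p\lesssim\lambda^{k-2}, \tag{6}$$

$$\|\pi_k(J_u(\tilde f,\tilde g)-J_u(f,g))\|_p\lesssim\eta\,\lambda^{k-2}. \tag{7}$$

When the exponent of $\lambda$ is negative, the left side is zero.

*Proof.* Take one weight in (5) equal to zero. Then (4) and induction on $k$ give $\|\pi_kS_u(f)^{\pm1}\|_p\lesssim|f|_u^k$ for all $u$ and $p$. Hölder's inequality gives (6), both at $u$ and at all later times.

Next, $J^i_u(\tilde f,\tilde g)=(1+E)\,J^i_u(f,g)\,(1+E')$, where

$$1+E=S_u(\tilde f)^{-1}S_u(f),\qquad 1+E'=S_u(g)^{-1}S_u(\tilde g).$$

By (4), (5), (6) and $\eta\le4\lambda$, the degree-$j$ parts of $E$ and $E'$ have $L^p$ norm $\lesssim\eta\lambda^{j-1}+\eta^2\lambda^{j-2}\lesssim\eta\lambda^{j-1}$. Expanding the product and using Hölder's inequality gives (7). ∎

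## 3. The explicit formula and two estimates

Let $\dot\kappa_r(u)=C_H^{-1}(H-\frac12)(r-u)_+^{H-3/2}$, which equals $\partial_r\kappa_r(u)$ for $u<r$. For $u<r$ we have

$$|\kappa_r^\ell|_u\lesssim(r-u)^H,\qquad|\kappa_r-\kappa_{r'}|_u\le|r-r'|^H,\qquad|\kappa_r^\ell-\kappa_r^{\ell'}|_u\lesssim\min\{|\ell-\ell'|,\,r-u\}^H. \tag{8}$$

The middle bound is (3). The other two hold because the integral of $y^{2H-1}$ over any interval of length $\delta$ in $(0,\infty)$ is at most $\delta^{2H}/(2H)$.

For $\ell\ge0$ and $s\le t$, define

$$A^\ell_{s,t}(u)=\int_s^t\dot\kappa_r(u)\,\pi_NJ_u(\kappa_r^\ell,\kappa_r^\ell)\,dr .$$

By (6) and (8), the integrand has $L^p$ norm $\lesssim(r-u)_+^{NH-3/2}$. Since $NH>1/2$, the integral converges **even for $\ell=0$**. It vanishes for $u\ge t$. Measurability causes no difficulty: $S_u(f)=S_a(f\mathbf 1_{(u,\infty)})$ for $a\le u$, so (7) shows that $J_u(\kappa_r^\ell,\kappa_r^\ell)$ is $L^p$-continuous in $(u,r,\ell)$.

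**Lemma 3 (the counterterm).** For $\ell>0$, $\;Z^{R,\ell}_{s,t}=\int_{-R}^\infty A^\ell_{s,t}\cdot dW$.

*Proof.* Apply (5) with $a=-R$, $f=\kappa_r^\ell$ and $g=\kappa_{r+\delta}\mathbf 1_{(-\infty,r-\ell)}$. As $\delta\to0$, the quotient $(g-f)/\delta$ tends to $\dot\kappa_r$ uniformly on $(-R,r-\ell)$. By Lemma 2, $J_u(f,g)\to J_u(f,f)$ in $L^p$, uniformly for $u\ge-R$, and the last term of (5) is $O(\delta^2)$. Hence the derivative defining $z_r^{R,\ell}$ exists in $L^p$, and

$$z_r^{R,\ell}=\int_{-R}^\infty\dot\kappa_r(u)\,\pi_NJ_u(\kappa_r^\ell,\kappa_r^\ell)\cdot dW_u. \tag{9}$$

We have dropped the restriction $u<r-\ell$, because for larger $u$ we have $\pi_NJ^i_u=\pi_Ne_i=0$. The integrand of (9) is bounded in $L^p$ for $r\in[s,t]$ and $u\ge-R$. The stochastic Fubini theorem now gives the claim. ∎

We **define** $Z^{R,0}_{s,t}=\int_{-R}^\infty A^0_{s,t}\cdot dW$ and $Y^{R,0}=X^R\exp(-Z^{R,0})$. Each $J^i_u(f,f)$ is a conjugate of $e_i$, and hence a Lie element. So for every $\ell\ge0$, the family $Z^{R,\ell}$ is additive and takes values in the Lie elements of degree $N$. By (2), $Y^{R,\ell}=X^R-Z^{R,\ell}$ is $G$-valued and multiplicative.

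Fix $s<t$, and put $h=t-s$ and $\Delta=\kappa_t-\kappa_s$. Lemmas 1 and 3 give, for all $\ell\ge0$,

$$Y^{R,\ell}_{s,t}=1+\int_{-R}^\infty\Phi^\ell\cdot dW+\int_{-R}^\infty\Psi\,du, \tag{10}$$

where

$$\Phi^\ell(u)=\Delta(u)J_u(\kappa_s,\kappa_t)-A^\ell_{s,t}(u),\qquad\Psi(u)=\Delta(u)^2K_u(\kappa_s,\kappa_t).$$

These integrands vanish for $u\ge t$ and do not depend on $R$.

**Lemma 4 (the lag).** Let $0<\varepsilon<N(H-\alpha)$. For all $R$ and all $\ell,\ell'\ge0$,

$$\|Z^{R,\ell}_{s,t}-Z^{R,\ell'}_{s,t}\|_p\lesssim\Big(\int_{\mathbb R}\|A^\ell_{s,t}(u)-A^{\ell'}_{s,t}(u)\|_p^2\,du\Big)^{1/2}\lesssim|\ell-\ell'|^\varepsilon\,h^{NH-\varepsilon}. \tag{11}$$

*Proof.* The first inequality is (4). Put $\theta=NH-\varepsilon$. By (1), $\frac12<\theta<1$ and $\varepsilon<H$. So (8) gives $|\kappa_r^\ell-\kappa_r^{\ell'}|_u\lesssim|\ell-\ell'|^\varepsilon(r-u)^{H-\varepsilon}$. Apply (7) with $\lambda$ a constant multiple of $(r-u)^H$:

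$$\|A^\ell_{s,t}(u)-A^{\ell'}_{s,t}(u)\|_p\lesssim|\ell-\ell'|^\varepsilon\int_s^t(r-u)_+^{\theta-3/2}dr\lesssim|\ell-\ell'|^\varepsilon\big[(t-u)_+^{\theta-1/2}-(s-u)_+^{\theta-1/2}\big].$$

Now use (3). ∎

In particular, $\ell\mapsto Z^{R,\ell}_{s,t}$ is $L^p$-continuous on $[0,\infty)$, so $Y^{R,\nu}$ is well defined for every profile.

**Lemma 5 (the cutoff).** The integrals in

$$\boxed{\ \mathbf B_{s,t}:=1+\int_{-\infty}^t\Phi^0\cdot dW+\int_{-\infty}^t\Psi\,du\ } \tag{12}$$

converge in $L^p$. For $1\le k\le N$ and all $R$,

$$\|\pi_k\mathbf B_{s,t}\|_p+\|\pi_kY^{R,0}_{s,t}\|_p\lesssim h^{kH}. \tag{13}$$

If $R+t\ge2h$, then also

$$\|\pi_k(\mathbf B_{s,t}-Y^{R,0}_{s,t})\|_p\lesssim h^{kH}\Big(\frac h{R+t}\Big)^H. \tag{14}$$

*Proof.* Put $x=t-u$. We bound the right side of (4) in degree $k$ on two zones.

*Near zone, $0<x\le2h$.* Here $|\kappa_s|_u,|\kappa_t|_u\lesssim h^H$, and

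$$\|A^0_{s,t}(u)\|_p\lesssim\int_0^{2h}y^{NH-3/2}dy\lesssim h^{NH-1/2}.$$

By (6),

$$\|\pi_k\Phi^0(u)\|_p\lesssim|\Delta(u)|\,h^{(k-1)H}+h^{kH-1/2},\qquad\|\pi_k\Psi(u)\|_p\lesssim\Delta(u)^2h^{(k-2)H}.$$

Since $\|\Delta\|_{L^2}=h^H$, this zone contributes $\lesssim h^{kH}$.

*Far zone, $x\ge2h$.* For $r\in[s,t]$ we have $x/2\le r-u\le x$. Hence $|\kappa_r|_u\lesssim x^H$ and $|\dot\kappa_r(u)|\lesssim x^{H-3/2}$. Also $\Delta(u)=\int_s^t\dot\kappa_r(u)\,dr$. In the top degree this gives the cancellation

$$\pi_N\Phi^0(u)=\int_s^t\dot\kappa_r(u)\,\pi_N\big[J_u(\kappa_s,\kappa_t)-J_u(\kappa_r,\kappa_r)\big]\,dr.$$

Apply (7) to the bracket, with $\eta\le2h^H$, and apply (6) to the other terms:

$$\begin{aligned}
\|\pi_N\Phi^0(u)\|_p&\lesssim hx^{H-3/2}\,h^Hx^{(N-2)H}&&=h^{NH}(h/x)^{1-(N-1)H}x^{-1/2},\\
\|\pi_k\Phi^0(u)\|_p&\lesssim hx^{H-3/2}\,x^{(k-1)H}&&=h^{kH}(h/x)^{1-kH}x^{-1/2}\qquad(k<N),\\
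\|\pi_k\Psi(u)\|_p&\lesssim h^2x^{2H-3}\,x^{(k-2)H}&&=h^{kH}(h/x)^{2-kH}x^{-1}\qquad(k\le N).
\end{aligned}$$

Since $NH\le1$, every exponent of $h/x$ is at least $H$. So for $\rho\ge2h$, the zone $x\ge\rho$ contributes $\lesssim h^{kH}(h/\rho)^H$. The choice $\rho=2h$ gives convergence and (13). The choice $\rho=R+t$ gives (14). ∎

## 4. Proof of (i) and (iii)

The following inversion of the moving average is known [12]. We include a short proof.

**Lemma 6.** The increments of $W$ before time $t$ are $\mathcal F_t$-measurable.

*Proof.* Let $\varphi\in C_c^\infty(-\infty,t)$, and put $\psi(s)=\int_0^\infty y^{-H-1/2}\varphi(s+y)\,dy$. This function is smooth and vanishes for $s\ge t$. As $s\to-\infty$, we have $\psi(s)\to0$ and $\psi'(s)=O(|s|^{-H-3/2})$. In particular $\int\psi'=0$. Fubini's theorem and the Beta integral give

$$\int_{-\infty}^t\psi'(s)(\kappa_t-\kappa_s)(u)\,ds=-C_H^{-1}\int_u^\infty\varphi'(r)\int_u^r(s-u)^{H-1/2}(r-s)^{-H-1/2}\,ds\,dr=c\,\varphi(u),$$

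with $c>0$. By (3), the left side converges absolutely in $L^2(du)$. Therefore $c\int\varphi\,dW=\int_{-\infty}^t\psi'(s)(B_t-B_s)\,ds$ is $\mathcal F_t$-measurable. Such $\varphi$ are dense in $L^2(-\infty,t)$. ∎

**Proof of (i).** By Lemmas 4 and 5, $Y^{R,\ell}_{s,t}\to\mathbf B_{s,t}$ in every $L^p$ as $R\to\infty$ and $\ell\to0$. Since $G$ is closed, $\mathbf B$ is $G$-valued and multiplicative. The degree-one part of (12) is $\int\Delta\,dW=B_t-B_s$.

The moment bound is (13), and (F2) gives a version that is $\beta$-Hölder for all $\beta<H$. Section 6 shows that it is a $d_\alpha$-limit of signatures, so it is geometric. Formula (12) involves only increments of $W$ before $t$, so Lemma 6 gives causality.

For $\ell>0$, the definitions and a change of variables give

$$Y^{R,\ell}_{s+a,t+a}(W)=Y^{R+a,\ell}_{s,t}(W_{a+\cdot}-W_a),\qquad Y^{cR,c\ell}_{cs,ct}(W)=(c^H)_*Y^{R,\ell}_{s,t}(c^{-1/2}W_{c\,\cdot}).$$

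They also give $Y^{R,\ell}(\Lambda W)=\Lambda_*Y^{R,\ell}(W)$, because $\Lambda_*$ is a graded algebra homomorphism that commutes with taking signatures. Let $R\to\infty$ and $\ell\to0$ in these three identities. ∎

**Proof of (iii).** Here constants may also depend on $I$ and $\alpha$. By (13), (14) and (F2), for large $R$,

$$\|d_\alpha(Y^{R,0},\mathbf B)\|_p\lesssim R^{-H}.$$

Since $\nu$ has mass one, $Y^{R,\nu}=Y^{R,0}-D$, where

$$D_{s,t}=\int(Z^{R,\ell}_{s,t}-Z^{R,0}_{s,t})\,\nu(d\ell)$$

is additive and of degree $N$. Apply a linear functional of norm one on $L^q$ to the integrand. By (11), the result is an $\varepsilon$-Hölder function of $\ell$ that vanishes at $0$ and has Hölder constant at most $C_q(t-s)^{NH-\varepsilon}$. By duality,

$$\|D_{s,t}\|_q\le C_q[\nu]_\varepsilon(t-s)^{NH-\varepsilon}\qquad\text{for all }q<\infty.$$

As $NH-\varepsilon>N\alpha$, (F2) gives $\|d_\alpha(Y^{R,\nu},Y^{R,0})\|_p\lesssim[\nu]_\varepsilon$. This proves the inequality in (iii).

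For a single lag, $[\delta_\ell]_\varepsilon=\ell^\varepsilon$. For the sequence $\nu_n$, the test functions defining $[\,\cdot\,]_\varepsilon$ form a compact subset of $C[0,1]$, by Arzelà–Ascoli. On this set the functionals $\varphi\mapsto\int\varphi\,d\nu_n$ are uniformly Lipschitz and converge pointwise to $\varphi(0)=0$. They therefore converge uniformly, which means $[\nu_n]_\varepsilon\to0$. ∎

**Remark 1.** The lifts chosen in [14] for parts (i) and (ii) are slight variants of $\mathbf B$, and the same argument covers them. When $NH=1$, [14] subtracts the deterministic central drift $(t-s)\,\mathbb E[\pi_N\log\mathbf B_{0,1}]$, which preserves (i). When $NH<1$, [14] uses $\lim_RX^R$. For that limit, omit $A^0$ in Lemma 5. The second far-zone bound then also applies to $k=N$, and (14) holds with exponent $1-NH$ in place of $H$.

## 5. Proof of (iv)

Let $n=N-1$, and let $w=1\cdots12$ be the word with $n$ ones. Fix $u$ and put $\xi(f)=\int_u^\infty f\,dW^1$. The $w$-coordinate of $J_u^2(f,g)=S_u(f)^{-1}e_2S_u(g)$ is the $1\cdots1$ coordinate of $S_u(f)^{-1}$, namely $(-\xi(f))^n/n!$.

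Let $\phi$ be a unit vector in $L^2(u,\infty)$. Put $\chi=\mathrm{He}_n(-\xi(\phi))$, where $\mathrm{He}_n$ is the monic Hermite polynomial, so that $\|\chi\|_2^2=n!$. Gaussian integration by parts, applied $n$ times, gives

$$\mathbb E\big[\chi\,J^2_u(f,g)^w\big]=\langle f,\phi\rangle^n. \tag{15}$$

By (11), integration against $\nu_R$ commutes with the stochastic integral. So $Y^{R,\nu_R}_{0,1}$ is given by (10), with $A^\ell_{0,1}$ replaced by $\int A^\ell_{0,1}\,\nu_R(d\ell)$. Let $\Theta(u)$ be the coefficient of $dW^2_u$ in its $w$-coordinate.

Take $u=-x$ with $x\ge2\ell_0$, and let $\phi$ be the $L^2$-normalized indicator of $(-x,-x/2)$. For $r\in[0,1]$ and $\ell\le\ell_0$, we have $\langle\kappa_r^\ell,\phi\rangle=\langle\kappa_r,\phi\rangle$. Hence (15) gives

$$\mathbb E[\chi\,\Theta(-x)]=\int_0^1\dot\kappa_r(-x)\big[\langle\kappa_0,\phi\rangle^n-m\langle\kappa_r,\phi\rangle^n\big]\,dr .$$

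The right side depends on the profile only through $m$. As $x\to\infty$, uniformly in $r\in[0,1]$, we have $\langle\kappa_r,\phi\rangle\sim c_1x^H$ and $\dot\kappa_r(-x)\sim-c_2x^{H-3/2}$, with $c_1,c_2>0$. Since $NH=1$, the right side is asymptotic to $c_1^nc_2(m-1)x^{-1/2}$. By Cauchy–Schwarz, $\|\Theta(-x)\|_2^2\ge c/x$ for $x\ge x_0$, where $c>0$ and $x_0$ do not depend on $R$.

By the Itô isometry, the stochastic integral in $(Y^{R,\nu_R}_{0,1})^w$ has variance at least $c\log(R/x_0)$. The term $\int_{-R}^1\Psi\,du$ is bounded in $L^2$, by the proof of Lemma 5. So for any deterministic numbers $b_R$, the variables $Q_R=(Y^{R,\nu_R}_{0,1})^w-b_R$ satisfy $\|Q_R\|_2\to\infty$.

The coordinates of $\pi_kS_u(f)^{\pm1}$ lie in the sum of the Wiener chaoses of order at most $k$. The sum of those of order at most $N$ is closed in $L^2$, so it contains $Q_R$. Hypercontractivity gives $\|Q_R\|_4\le3^{N/2}\|Q_R\|_2$. By the Paley–Zygmund inequality,

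$$\mathbb P\big(Q_R^2\ge\tfrac12\|Q_R\|_2^2\big)\ge\tfrac14\,3^{-2N}.$$

Thus $(Q_R)$ is not tight. ∎

**Remark 2 (optimality of the lag exponent).** Let $0<u<\ell\le1$. Then $A^\ell_{0,\ell}(u)=0$. Take $\phi$ to be the normalized indicator of $(u,\ell)$. By (15),

$$\sqrt{n!}\,\|A^0_{0,\ell}(u)\|_2\ge\Big|\int_u^\ell\dot\kappa_r(u)\langle\kappa_r,\phi\rangle^n\,dr\Big|=c\,(\ell-u)^{NH-1/2},\qquad c>0.$$

The Itô isometry gives $\|Z^{R,\ell}_{0,\ell}-Z^{R,0}_{0,\ell}\|_2\ge c'\ell^{NH}$ for all $R\ge0$, with $c'>0$. Hence, on $I=[0,1]$,

$$\liminf_{R\to\infty}\|d_\alpha(Y^{R,\ell},\mathbf B)\|_2\ge c'\ell^{N(H-\alpha)}.$$

So (iii) fails for every $\varepsilon>N(H-\alpha)$.

## 6. Proof of (ii)

This part is standard rough path theory. It uses only that $\mathbf B$ is a causal multiplicative lift that is $\beta$-Hölder for some $\beta\in(\alpha,H)$. Fix an interval $[a,b]$.

**Adapted piecewise linear approximation.** We first find an integer $M$ and Borel maps $v_i:G\to\mathbb R^d$ such that

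$$g=e^{v_1(g)}\cdots e^{v_M(g)},\qquad|v_i(g)|\le C\|g\|_{cc}.$$

By (F5), the compact sets $E_j=\{e^{v_1}\cdots e^{v_j}:|v_i|\le1\}$ cover $G$. By Baire's theorem, some $E_j$ has an interior point. So $E_{2j}=E_j^{-1}E_j$ contains a sphere $\{\|g\|_{cc}=\rho\}$ with $\rho>0$. A continuous surjection between compact metric spaces has a Borel right inverse [11, §I.4]. This defines the $v_i$ on the sphere, with $M=2j$. Extend them by dilation, and set $v_i(1)=0$.

Let $0<\eta\le1$ and $t_j=a+j\eta$. Define a path $x^\eta$ with $x^\eta_a=0$ as follows. On $[t_j,t_{j+1}]$, $j\ge0$, it runs through the segments $v_1(g_j),\dots,v_M(g_j)$, each in time $\eta/M$, where $g_j=\mathbf B_{t_{j-1},t_j}$. The path is adapted because $g_j$ is $\mathcal F_{t_j}$-measurable. Its signature satisfies

$$\mathbf x^\eta_{t_i,t_j}=\mathbf B_{t_{i-1},t_{j-1}}.$$

Let $\Gamma$ be the supremum of $\|\mathbf B_{s,t}\|_{cc}/(t-s)^\beta$ over $[a-1,b]$, which is almost surely finite. On $[a,b]$ the speed of $x^\eta$ is at most $C\Gamma\eta^{\beta-1}$. Hence

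$$\|\mathbf x^\eta_{s,t}\|_{cc}\le C\Gamma(t-s)^\beta$$

when $t-s\le\eta$. Splitting a longer interval at its first and last grid points gives the same bound, with a larger $C$.

For $t\in[t_j,t_{j+1}]$ we have $\mathbf x^\eta_{a,t}=\mathbf B_{a-\eta,t_{j-1}}\mathbf x^\eta_{t_j,t}$, and this tends to $\mathbf B_{a,t}$ uniformly as $\eta\to0$. So $\mathbf x^\eta_{s,t}\to\mathbf B_{s,t}$ uniformly in $(s,t)$. In $d_\alpha(\mathbf x^\eta,\mathbf B)$, the intervals shorter than $\delta\le1$ contribute $O(\delta^{\beta-\alpha})$, uniformly in $\eta$. The contribution of the other intervals tends to zero. Therefore $d_\alpha(\mathbf x^\eta,\mathbf B)\to0$ almost surely.

**Controlled jets.** A controlled jet is a family of continuous processes $c_w$, indexed by words with $1\le|w|\le N$, such that almost surely

$$c_w(t)-\sum_{0\le|v|\le N-|w|}c_{vw}(s)\,\mathbf B^v_{s,t}=O\big((t-s)^{(N+1-|w|)\alpha}\big).$$

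Put $Q_{s,t}=\sum_wc_w(s)\mathbf B^w_{s,t}$. Multiplicativity gives

$$Q_{s,t}-Q_{s,r}-Q_{r,t}=\sum_w\Big(\sum_vc_{vw}(s)\mathbf B^v_{s,r}-c_w(r)\Big)\mathbf B^w_{r,t}=O\big((t-s)^{(N+1)\alpha}\big).$$

Since $(N+1)\alpha>1$, the Riemann sums of $Q$ converge by (F3). Their limit is the integral of the jet. If the jet is adapted, the sums over $[s,t]$ are $\mathcal F_t$-measurable, and so is the integral.

**One-forms and the chain rule.** For a one-form $F\in C_b^N$, put

$$c_{i_1\cdots i_k}(s)=\partial_{i_1}\cdots\partial_{i_{k-1}}F_{i_k}(B_s-B_a).$$

The symmetric part of $\pi_k\mathbf B_{s,t}$ is $(B_t-B_s)^{\otimes k}/k!$. So Taylor's formula shows that $c$ is an adapted controlled jet. Its integral is the rough integral of $F$.

If $F=dU$, Taylor's formula also gives

$$Q_{s,t}=U(B_t-B_a)-U(B_s-B_a)+O\big((t-s)^{(N+1)\alpha}\big).$$

The Riemann sums then telescope, up to an error that vanishes with the mesh. This is the chain rule.

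**Equations and limits.** By (F4), the rough differential equation has a pathwise unique solution. Since $d_\alpha(\mathbf x^\eta,\mathbf B)\to0$ almost surely, (F4) also gives almost sure uniform convergence of the one-form integrals and ODE solutions driven by $x^\eta$. For $\mathcal F_a$-measurable initial data these ODE solutions are adapted, and hence so is their limit. This completes the proof of the Theorem. ∎
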